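# Exact bounds on the distribution function of isotropic κ-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all real $\kappa$ and $b$, we find the best possible upper and lower bounds on $\mathsf P(X\ge b)$ when $X$ has mean $0$, variance $1$, and a $\kappa$-concave density. The log-concave case $\kappa=0$ is a recent theorem of Pinelis. The case $\kappa=1/(n-1)$ gives exact bounds on the volumes of caps of isotropic convex bodies in $\mathbb R^n$, and negative $\kappa$ cover all convex measures and still wider classes of unimodal distributions. For $\kappa\ge-2$, the extremal distributions are identified as well. We also reduce the problem to explicit families when the variance is replaced by another norm, or when any number of moments is prescribed. No computer calculations are used.

## 1. Preliminaries and generalities

For real $a$ and $y>0$, let $\ell_a(y):=(y^a-1)/a$, with $\ell_0(y):=\ln y$. If $a>0$, then $y=0$ is also allowed.

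Fix a real $\kappa$. A p.d.f. $f$ is *$\kappa$-concave* if $\{f>0\}$ is an open interval on which $\ell_\kappa\circ f$ is concave. Let $\mathcal M_\kappa$ be the class of r.v.'s with such p.d.f.'s, and let
$$\mathcal L_\kappa:=\{X\in\mathcal M_\kappa:\ \mathsf EX=0,\ \mathsf EX^2=1\}.$$
These classes grow as $\kappa$ decreases. Put
$$\alpha:=-1-\kappa,\qquad s:=\frac{\kappa}{1+\kappa}=1+\frac1\alpha\quad(\text{the latter for }\kappa\ne-1).$$
For $\kappa>-1$, the distributions in $\mathcal M_\kappa$ are the nondegenerate $s$-concave measures of Borell [2], and for $\kappa=-1$ they are the nondegenerate convex measures. At $\kappa=0$, expressions with exponents $1/s$ or $1/\kappa$ are read as limits.

Let $U$ be uniform on $(0,1)$. Let $\mathcal Q$ be the set of nonconstant $C^1$ functions $Q$ on $(0,1)$ such that $\ell_\alpha\circ q$ is defined and convex, where $q:=Q'$. Thus $q$ may vanish only if $\kappa<-1$. For $\kappa>-1$, the condition says that $J:=q^\alpha$ is positive and concave.

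**Lemma 1.1.** *The quantile functions of the r.v.'s in $\mathcal M_\kappa$ are exactly the functions $Q\in\mathcal Q$ with $q>0$.*

Two families will be extremal. The *one-piece* r.v.'s are $Y_0:=U$,
$$Y_t:=\begin{cases}-\ell_s(1-tU)&\text{if }\kappa>-1,\ 0<t\le1,\\ e^{tU}&\text{if }\kappa=-1,\ t>0,\\ (1-t+tU)_+^s&\text{if }\kappa<-1,\ t>0,\end{cases}$$
and $Y_{-t}:=-Y_t$. Up to location and scale, they correspond exactly to the functions $Q\in\mathcal Q$ with $q=l_+^{1/\alpha}$ (or $q=e^l$, if $\alpha=0$) for an affine $l$. They belong to $\mathcal M_\kappa$, except when $\kappa<-1$ and $|t|>1$; then $Y_t$ has an atom of mass $1-1/|t|$ at $0$.

For $\kappa>-1$ and $w\in[-1,1]$, let $\lambda:=(1+w)/2$ and $\bar\lambda:=(1-w)/2$. The *double-cone* r.v. $Z_w$ is the mixture of $-\lambda\ell_s(U)$ and $\bar\lambda\ell_s(U)$ with weights $\lambda$ and $\bar\lambda$. For $Z_w$ one has $J=\tau_{\bar\lambda}$, where
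$$\tau_a(u):=\min\Big(\frac ua,\frac{1-u}{1-a}\Big),\qquad \tau_0(u):=1-u,\qquad\tau_1(u):=u.$$
So $Z_w\in\mathcal M_\kappa$, and $Z_{\pm1}$ equals $Y_{\pm1}$ in distribution.

Write $Y\preceq X$ if $\mathsf E\varphi(Y)\le\mathsf E\varphi(X)$ for all convex $\varphi:\mathbb R\to\mathbb R$. This implies $\mathsf EY=\mathsf EX$.

**Theorem 1.2.** *Let $X\in\mathcal M_\kappa$ be integrable, and let $x$ be interior to its support.*

*(i) Some increasing affine image $Y$ of some $Y_t$ satisfies $Y\preceq X$ and $\mathsf P(Y>x)=\mathsf P(X>x)$.*

*(ii) If $\kappa>-1/2$, then some increasing affine image $Z$ of some $Z_w$ satisfies $X\preceq Z$ and $\mathsf P(Z>x)=\mathsf P(X>x)$. If also $\operatorname{Var}Z=\operatorname{Var}X<\infty$, then $Z$ equals $X$ in distribution.*

**Corollary 1.3.** *Let $b>0$ and $1\le r\le\infty$. Let $N(X)$ be one of $\|X\|_r$, $\|X_+\|_r$, $\|X_-\|_r$, with the value $\infty$ allowed. For integrable $X$, put $\Pi(X):=\mathsf P\big(X-\mathsf EX>bN(X-\mathsf EX)\big)$. Then*
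$$\sup_{X\in\mathcal M_\kappa}\Pi(X)=\sup_t\Pi(Y_t)\qquad\text{and, if }\kappa>-\tfrac12,\qquad\inf_{X\in\mathcal M_\kappa}\Pi(X)=\inf_w\Pi(Z_w),$$
*where only integrable r.v.'s are admitted.*

These three statements are proved in Section 4.

A *kink* of a $\kappa$-concave p.d.f. $f$ is a point of $\{f>0\}$ in no neighborhood of which $\ell_\kappa\circ f$ is affine. The *index* of $f$ is twice the number of its kinks, plus the number of ends of $\{f>0\}$ at which $f$ does not tend to $0$. For $\kappa>-1$, index at most $2$ singles out the two families above.

**Theorem 1.4.** *Let $k\ge2$ and $\kappa>-1/(k+1)$. Consider the class of all $X\in\mathcal M_\kappa$ with prescribed $\mathsf EX,\dots,\mathsf EX^k$, and suppose it is nonempty. For each $p\in(0,1)$, the largest and the smallest $p$-quantile in this class are attained, and only at p.d.f.'s of index at most $k$. Hence the supremum and the infimum of $\mathsf P(X\ge b)$ over the class may be taken over such p.d.f.'s.*

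This is proved in Section 7.

## 2. Statements of the main results

The quantities of interest are
$$S_\kappa(b):=\sup_{X\in\mathcal L_\kappa}\mathsf P(X\ge b),\qquad I_\kappa(b):=\inf_{X\in\mathcal L_\kappa}\mathsf P(X\ge b).$$
By reflection, $I_\kappa(b)=1-S_\kappa(-b)$. So it suffices to find $S_\kappa$ on $(0,\infty)$ and $I_\kappa$ on $[0,\infty)$.

Let $T$ be the set of $t$ with $\operatorname{Var}Y_t<\infty$. It is $[-1,1]$ if $\kappa>-1/3$, $(-1,1)$ if $-1<\kappa\le-1/3$, and $\mathbb R$ if $\kappa\le-1$. Let $T^\circ$ be the set of $t$ for which $Y_t$ is bounded. It equals $T$, except that $T^\circ=(-1,1)$ for $-1/3<\kappa\le0$.

For $t\in T$, let $X_t:=(Y_t-\mathsf EY_t)/\sqrt{\operatorname{Var}Y_t}$. Let $Q_t$ be its quantile function, $(-A_t,B_t)$ the interior of its support, and $f_t$ its density on that interval. Define $h_t$ there by
$$h_t''=f_t^{-1-2\kappa},\qquad h_t(0)=h_t'(0)=0,$$
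and extend it by continuity to the atom, if there is one.

**Lemma 2.1.** *For $t\in T^\circ$, the equation*
$$h_t(b)=\mathsf Eh_t(X_t)+b\,\mathsf EX_th_t(X_t)$$
*has a unique root $b=\mathbf b(t)$ in $(0,B_t)$. The function $\mathbf b$ is continuous, and $\mathbf b(0)=1$. If $t\ne0$ and $\kappa\ne-1$, then the equation is equivalent to*
$$f_t(b)\,(A_t+B_t)\Big(1+b\,\frac{B_t-A_t}2\Big)=1.\tag{2.1}$$

For $\kappa>-1/3$, that is, for $-1/2<s<1$, put
$$\beta:=\frac b{\sqrt{1+2s}},\qquad C(\beta):=\Big(\frac{1-s\beta}{1+s}\Big)_+^{1/s},$$
so that $\mathsf P(X_1>b)=C(\beta)$ for $\beta\ge-1$. With $\beta_0:=\sqrt{(1-s)/2}$, for $\beta\in[\beta_0,1]$ put
$$\zeta:=\sqrt{\frac{2\beta^2-1+s}{1+s}},\qquad D(\beta):=\frac{1-\zeta}2\,(1-s+s\zeta)^{1/\kappa}.$$

**Lemma 2.2.** *If $-1/3<\kappa<1$, then $D/C$ decreases on $[\beta_0,1]$ from a value greater than $1$ to $0$.*

For such $\kappa$, let $\beta_*$ be the root of $D=C$ in $(\beta_0,1)$. For $\kappa\ge1$, let $\beta_*:=1/(1+2s)$.

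**Theorem 2.3.** *Let $b>0$.*

*(i) For every real $\kappa$,*
$$S_\kappa(b)=\sup_{t\in T}\mathsf P(X_t>b).$$

*(ii) Let $\kappa\ge-2$. Then $\mathbf b$ is strictly increasing, and*
$$S_\kappa(b)=\mathsf P(X_{t(b)}>b),\qquad t(b):=\mathbf b^{-1}(b),\tag{2.2}$$
*for all $b$ in the range of $\mathbf b$. If $\kappa\le0$, this range is $(0,\infty)$. If $\kappa>0$, it is $[b_-,b_+]$, where $b_\pm:=\mathbf b(\pm1)$. In that case (2.2) persists with $t(b):=-1$ for $b<b_-$ and $t(b):=1$ for $b>b_+$; that is,*
$$S_\kappa(b)=1-C(-\beta)\ \text{ if }b\le b_-,\qquad S_\kappa(b)=C(\beta)\ \text{ if }b\ge b_+.$$
*In particular, $S_\kappa(1)=\frac12-\frac1{2\sqrt3}$ for all $\kappa\ge-2$.*

*(iii) Let $\kappa\ge-2$ and $p:=1-S_\kappa(b)<1$. The quantile function $Q$ of any $X\in\mathcal L_\kappa$ satisfies*
$$Q(p)\le b\Big(1-\frac12\int_0^1(Q-Q_t)^2\Big)\tag{2.3}$$
*with $t=t(b)$. So no distribution other than that of $X_{t(b)}$ attains $S_\kappa(b)$.*

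*(iv) With $\theta:=1+1/\kappa$, as $b\to\infty$,*
$$S_\kappa(b)\sim\begin{cases}C(\beta)&\text{if }-1/3<\kappa\le0,\\ 1/(2b^2\ln b)&\text{if }\kappa=-1/3,\\ (1+\theta/2)^{-2/\theta}\,b^{-2}&\text{if }\kappa<-1/3,\end{cases}$$
*where the last constant is $1/e$ for $\kappa=-1$.*

**Theorem 2.4.** *If $\kappa>-1/3$ and $b\ge0$, then*
$$I_\kappa(b)=\begin{cases}C(\beta)&\text{if }0\le\beta\le\beta_*,\\ D(\beta)&\text{if }\beta_*\le\beta\le1,\\ 0&\text{if }\beta\ge1.\end{cases}\tag{2.4}$$
*For $0<\beta<1$, the only minimizers are $X_1$, when $\beta\le\beta_*$, and the standardized $Z_w$ with $w=\frac{s-(1+s)\zeta}{1-s+s\zeta}$, when $\beta\ge\beta_*$.*

*If $\kappa\le-1/3$, then $I_\kappa(b)=0$ for all $b>0$. Finally, $I_\kappa(0)=(1+s)^{-1/s}$ for $\kappa>-1/2$, and $I_\kappa(0)=0$ otherwise.*

**Corollary 2.5.** *Let $n\ge2$ and $\kappa=1/(n-1)$, so that $s=1/n$. Let $K\subset\mathbb R^n$ be a convex body whose uniform distribution has mean $0$ and identity covariance, and let $\xi$ be a unit vector. Then, for every real $b$,*
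$$I_\kappa(b)\le\frac{\operatorname{vol}\{x\in K:\langle x,\xi\rangle\ge b\}}{\operatorname{vol}K}\le S_\kappa(b),$$
*and each bound is attained by some such $K$.*

Lemma 2.1 and Theorem 2.3 are proved in Section 5, and the other three statements in Section 6.

**Remark 2.6.** Some restriction on $\kappa$ is needed in Theorem 2.3(ii). If $\kappa=-3$ and $t>1$, then $X_{-t}$ has an atom of mass $1-1/t$ at the point $A_t$, and $A_t^2/(1+A_t^2)=16/(25t)$. Letting $t\uparrow32/25$ in part (i) gives $S_{-3}(1)\ge\frac7{32}>\frac12-\frac1{2\sqrt3}$.

## 3. Effective calculation of $S_\kappa(b)$

All ingredients of (2.1) and (2.2) are elementary functions. For instance, if $\kappa\notin\{0,-1\}$ and $t>0$, the mean and variance of $Y_t$ come from
$$\mathsf E(1-tU)_+^a=-\ell_{a+1}\big((1-t)_+\big)/t,\qquad a\in\{s,2s\}.$$
For $\kappa\ge-2$, the monotonicity of $\mathbf b$ lets one find $t(b)$ by bisection.

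For $\kappa>0$ one has $A_1=\sqrt{1+2s}$ and $B_1=A_1/s$. By (2.1) and reflection, $b_+/A_1$ and $-b_-/A_1$ are then the two roots $\beta\in(-1,1/s)$ of
$$\Big(\frac{1-s\beta}{1+s}\Big)^{1/\kappa}\big(2s+(1-s)(1+2s)\beta\big)=2s^2.$$

The case $\kappa=1$, of concave densities or planar convex bodies, has a closed form. Here the $X_t$ are the standardized versions of the densities $(1+cy)/2$ on $(-1,1)$, with $|c|\le1$. These have mean $c/3$ and variance $(3-c^2)/9$. In terms of the unstandardized threshold $y$, equation (2.1) reads $3(1-c^2y^2)=3-c^2$, so that $y=1/\sqrt3$. Thus $b^2=(\sqrt3-c)/(\sqrt3+c)$, and the tail probability is $\frac12-\frac1{2\sqrt3}+\frac c6$. Therefore $b_\pm=(\sqrt3\pm1)/\sqrt2$ and
$$S_1(b)=\begin{cases}1-(2\sqrt2+b)^2/18&\text{if }0\le b\le b_-,\\[2pt] \dfrac12-\dfrac{b^2}{\sqrt3\,(1+b^2)}&\text{if }b_-\le b\le b_+,\\[6pt] (2\sqrt2-b)_+^2/18&\text{if }b\ge b_+.\end{cases}$$
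Likewise, (2.4) gives $I_1(b)=(2\sqrt2-b)^2/18$ for $0\le b\le1/\sqrt2$, and $I_1(b)=(2-b^2)_+/6$ for $b\ge1/\sqrt2$.

## 4. Proofs of Lemma 1.1, Theorem 1.2, and Corollary 1.3

*Proof of Lemma 1.1.* Under either condition, $q=1/(f\circ Q)$, and both $f$ and $q$ are continuous and have right derivatives. These satisfy
$$(\ell_\alpha\circ q)'=-(f^{\kappa-1}f')\circ Q=-(\ell_\kappa\circ f)'\circ Q.\tag{4.1}$$
So $(\ell_\alpha\circ q)'$ is nondecreasing iff $(\ell_\kappa\circ f)'$ is nonincreasing. ∎

**Lemma 4.1.** *Let $Q,\tilde Q\in\mathcal Q$ be integrable, with $\int Q=\int\tilde Q$ and $Q(p)=\tilde Q(p)$ for some $p\in(0,1)$. Suppose that, for some $v\in[0,1]$ and all $u$,*
$$(u-p)(u-v)\big(\tilde Q'(u)-Q'(u)\big)\ge0.$$
*Then $Q(U)\preceq\tilde Q(U)$ and $\int\tilde Q^2\ge\int Q^2+\int(\tilde Q-Q)^2$.*

*Proof.* The function $\Delta:=\tilde Q-Q$ vanishes at $p$, is nonincreasing between $p$ and $v$, and is nondecreasing on either side of that interval. Since $\int\Delta=0$, there is $u_0\in(0,1)$ with $(u-u_0)\Delta(u)\ge0$ for all $u$. For convex $\varphi$, with right derivative $\varphi'$,
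$$\varphi(\tilde Q)-\varphi(Q)\ge\varphi'(Q)\Delta\ge\varphi'(Q(u_0))\Delta.$$
Similarly, $\tilde Q^2-Q^2\ge\Delta^2+2Q(u_0)\Delta$. Now integrate. ∎

*Proof of Theorem 1.2.* Let $Q$ be the quantile function of $X$, and let $Q(p)=x$. We will use families $(q_a)$ of nonnegative functions with $q_a(p)=q(p)>0$, and put $Q_a(u):=x+\int_p^uq_a$. Then $\mathsf P(Q_a(U)>x)=1-p$, and the mean of $Q_a(U)$ is
$$m(a)=x-\int_0^pu\,q_a(u)\,du+\int_p^1(1-u)\,q_a(u)\,du.$$

(i) Let $g:=\ell_\alpha\circ q$ and $g_a(u):=g(p)+a(u-p)$. Put $q_a:=(1+\alpha g_a)_+^{1/\alpha}$, or $q_a:=e^{g_a}$ if $\alpha=0$. If $\alpha\ge0$, then $m$ is continuous on $\mathbb R$ and $m(\pm\infty)=\pm\infty$.

If $\alpha<0$, restrict $a$ to the compact interval for which $1+\alpha g_a\ge0$ on $[0,1]$. At its endpoints, $q_a^\alpha$ equals
$$J(p)\,\frac up\qquad\text{and}\qquad J(p)\,\frac{1-u}{1-p}.\tag{4.2}$$
Since $J$ is positive and concave,
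$$J(u)/u\ \text{ is nonincreasing and }\ J(u)/(1-u)\ \text{ is nondecreasing.}\tag{4.3}$$
Hence $Q_a\le Q$ for the first function in (4.2), and $Q_a\ge Q$ for the second. By monotone convergence, $m$ is continuous as a map into $[-\infty,\infty]$.

So in all cases $m(a)=\mathsf EX$ for some $a$. By convexity, $(g(u)-g_a(u))/(u-p)$ is nondecreasing in $u$. Therefore $(u-p)(u-v)(q-q_a)\ge0$ for some $v\in[0,1]$, and Lemma 4.1 applies.

(ii) For $a\in[0,1]$, let $J_a:=J(p)\tau_a/\tau_a(p)$ and $q_a:=J_a^{s-1}$. Since $J_a(u)\ge J(p)\min(u,1-u)$ and $-1<s<1$, dominated convergence shows that $m$ is finite and continuous. The values $a=1$ and $a=0$ give the functions (4.2). So again $m(a)=\mathsf EX$ for some $a$.

By reflection, assume $a\le p$. By (4.3), $J\le J_a$ on $(a,p]$, $J\ge J_a$ on $[p,1)$, and $J/J_a$ is nonincreasing on $(0,a]$. Thus $(u-p)(u-v)(q_a-q)\ge0$ for some $v\in[0,a]$. Lemma 4.1 now gives both claims. ∎

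*Proof of Corollary 1.3.* Let $\mathsf EX=0$. The functional $N$ is monotone for $\preceq$; for $r=\infty$ this follows by a limit.

If $\Pi(X)>0$, then Theorem 1.2(i) with $x=bN(X)$ gives $\Pi(Y)\ge\Pi(X)$. For the reverse inequality between the suprema, only the $Y_t$ with an atom need attention. Replace the derivative $q$ of the quantile function of such a $Y_t$ by $(q^\alpha+\varepsilon)^{1/\alpha}$. By Lemma 1.1, this gives r.v.'s in $\mathcal M_\kappa$ that converge uniformly to $Y_t$ as $\varepsilon\downarrow0$. By Fatou's lemma, the lower limit of their values of $\Pi$ is at least $\Pi(Y_t)$.

Next, for any $x\le bN(X)$ interior to the support, Theorem 1.2(ii) gives $\Pi(Z)\le\mathsf P(Z>x)=\mathsf P(X>x)$. Taking the infimum over such $x$, we get $\inf_w\Pi(Z_w)\le\Pi(X)$. The reverse inequality between the infima holds because $Z_w\in\mathcal M_\kappa$. ∎

## 5. Proofs of Lemma 2.1 and Theorem 2.3

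*Proof of Lemma 2.1.* Let
$$\Delta_t(x):=h_t(x)-\mathsf Eh_t(X_t)-x\,\mathsf EX_th_t(X_t).$$
By (4.1), $(\ell_\kappa\circ f_t)'$ is a constant $c$, which is nonzero for $t\ne0$. It follows that $(1/f_t)''=c^2(1+\kappa)h_t''$. The function $1/f_t$ tends to $0$ at the atom, if there is one. Also, $\mathsf E[1/f_t(X_t)]=A_t+B_t$ and $\mathsf E[X_t/f_t(X_t)]=(B_t^2-A_t^2)/2$. So, for $t\ne0$ and $\kappa\ne-1$, $\Delta_t$ is well defined and
$$c^2(1+\kappa)\Delta_t(x)=\frac1{f_t(x)}-(A_t+B_t)\Big(1+x\,\frac{B_t-A_t}2\Big).\tag{5.1}$$
This gives (2.1). In the remaining cases $h_t$ is bounded.

The function $\Delta_t$ is strictly convex, and $\mathsf E\Delta_t(X_t)=\mathsf EX_t\Delta_t(X_t)=0$. By Jensen's inequality, $\Delta_t(0)<0$, so there is at most one positive root. If there were none in $(0,B_t)$, then $(x-x_0)\Delta_t(x)$ would be nonpositive on the support for some $x_0\in[-A_t,0)$, and negative on $(0,B_t)$. This contradicts the two orthogonality relations.

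Since $\Delta_t$ changes sign at $\mathbf b(t)$, the continuity of $\mathbf b$ follows from that of $\Delta_t(x)$ in $t$. The latter is seen from (5.1) where that formula applies. At all other $t$, both $Q_t$ and $\ln Q_t'$ depend continuously on $t$ in the uniform norm, which suffices. Finally, $\Delta_0(x)$ is a multiple of $x^2-1$. ∎

We will use the following consequence of Fubini's theorem. Given $p\in(0,1)$ and an integrable function $W$ on $(0,1)$, let $\Gamma(u):=\int_0^uW$ for $u<p$ and $\Gamma(u):=-\int_u^1W$ for $u\ge p$. Then
$$\int_0^1\big(H(p)-H\big)W=\int_0^1\Gamma H'\tag{5.2}$$
for every locally absolutely continuous $H$ such that $W(u)\int_p^u|H'|$ is integrable, and both integrals converge absolutely.

**Proposition 5.1.** *Let $t\in T^\circ$, $0<b<B_t$, and $Q_t(p)=b$. Suppose that either*

*(a) $\kappa\ge-2$ and $b=\mathbf b(t)$, or*

*(b) $\kappa>0$, $t=\pm1$, and $t\,(b-\mathbf b(t))\ge0$.*

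*Then (2.3) holds for all $Q\in\mathcal Q$ with $\int Q=0$ and $\int Q^2=1$. In case (a), also $bA_t\ge1$.*

*Proof.* Take $W:=1+bQ_t$ in (5.2), and call the common value there $\Lambda(H)$. Since $W$ is bounded, this is legitimate for every integrable $H$ that is monotone near $0$ and near $1$. As $\int W=1$,
$$\Lambda(Q)=Q(p)-b\int QQ_t=Q(p)-b\Big(1-\frac12\int(Q-Q_t)^2\Big).$$
So we must show that $\Lambda(Q)\le0$. Note that $\Lambda(Q_t)=0$.

Let $q_t:=Q_t'$ and $\Omega:=\{q_t>0\}$, an open interval containing $p$. On $\Omega$ the function $L:=q_t^\alpha$ is positive and affine. Put $\omega:=q_t/L$ and $g:=q/\omega$ on $\Omega$. We need two observations.

First, $\Gamma<0$ on $[p,1)$, and $\Gamma(u)/u$ is nondecreasing on $(0,p)$. So $\{\Gamma>0\}=(u_1,p)$ for some $u_1\in[0,p]$. Here $u_1<p$, because
$$\int_\Omega\Gamma\omega L=\Lambda(Q_t)=0.\tag{5.3}$$

Second, $g$ is convex. If $\alpha=0$, then $g=q/q_t$ is log-convex. Otherwise $g=L\,(q^\alpha/L)^{1/\alpha}$. Since $\alpha\le1$, the map $(x,y)\mapsto y(x/y)^{1/\alpha}$ is jointly convex. It decreases in $x$ when $\alpha<0$, and then $q^\alpha$ is concave. It increases in $x$ when $\alpha>0$, and then $q^\alpha$ is convex. Either way, $g$ is convex.

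Consequently, if $l$ is the affine function that agrees with $g$ at $u_1$ and $p$, then
$$\Gamma\,(g-l)\le0\quad\text{on }\Omega.\tag{5.4}$$
In each case we will check that $g(u_1)$ is defined.

*Case (a).* Let $H:=h_t\circ Q_t$, so that $\Lambda(H)=\Delta_t(b)=0$. Off $\Omega$, the function $H$ is constant. On $\Omega$, $H'=\omega M$ with $M:=L\cdot(h_t'\circ Q_t)$. We have $(M/L)'=q_t^{2+2\kappa}=L^{-2}$, that is, $M'L-ML'=1$. So $M$ is affine and not proportional to $L$. Together with (5.3), this shows that $\Gamma\omega$ is orthogonal on $\Omega$ to all affine functions.

It follows that $u_1\in\Omega$, since otherwise $(p-u)\Gamma(u)$ would be positive on $\Omega\setminus\{p\}$. In particular $u_1>0$, which forces $W(0+)=1-bA_t\le0$. Also, $\Gamma\le0$ off $\Omega$. By (5.4),
$$\Lambda(Q)=\int_0^1\Gamma q\le\int_\Omega\Gamma\omega g\le\int_\Omega\Gamma\omega l=0.$$

*Case (b).* Here $\Omega=(0,1)$, and $L$ vanishes at the endpoint $u_*:=(1+t)/2$. We have $q_t'=(L'/\alpha)\,\omega$, and the constant $L'/\alpha$ has the sign of $t$. Next, $\Lambda(q_t)$ is the right side of (5.1) at $x=b$, so it has the sign of $b-\mathbf b(t)$. Hence $\int\Gamma\omega\ge0$.

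If $t=1$, then $u_1>0$. Otherwise $L$, being decreasing, would give $0<\int\Gamma\omega\,(L-L(p))=-L(p)\int\Gamma\omega\le0$.

Since $J=q^\alpha$ is positive and concave, $L/J$ is bounded near $u_*$. So $g=L\,(L/J)^{1-s}$ extends continuously by $g(u_*):=0$. Thus $g(u_1)$ is defined, and $l(u_*)\le0$ by convexity. As $l-l(u_*)$ is a multiple of $L$, (5.3) and (5.4) give
$$\Lambda(Q)\le\int\Gamma\omega l=l(u_*)\int\Gamma\omega\le0.\qquad∎$$

*Proof of Theorem 2.3.* Part (i) is Corollary 1.3 with $N=\|\cdot\|_2$.

We next record how $X_t$ behaves as $t\uparrow\sup T$ when $\kappa\le-1/3$, so that $-2\le\theta<1$. By the definition of $Y_t$, the r.v. $X_t$ is then the standardized version of a r.v. $R\in[0,1]$ with
$$\mathsf P(R>x)=\min\big(1,\delta\psi(x)\big),\qquad\psi:=-\ell_\theta,\quad0<x<1.$$
Here $\delta$ is $|\theta|(1-t)/t$, $1/t$, or $\theta/t$ according as $\kappa>-1$, $\kappa=-1$, or $\kappa<-1$. In each case $\delta\downarrow0$. Integrating the tail, we get
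$$\begin{aligned}&\mathsf ER=o(\sqrt\delta),&&\mathsf ER^2\sim\delta/(2+\theta)&&\text{if }\theta>-2,\\ &\mathsf ER=O(\sqrt\delta),&&\mathsf ER^2\sim\tfrac12\delta\ln(1/\delta)&&\text{if }\theta=-2.\end{aligned}\tag{5.5}$$
So $\operatorname{Var}R\sim\mathsf ER^2$ and
$$B_{-t}=A_t\le\mathsf ER/\sqrt{\operatorname{Var}R}\to0.\tag{5.6}$$

*Parts (ii) and (iii).* Take $(t,b)$ as in Proposition 5.1. Every standardized $Q\in\mathcal Q$ other than $Q_t$ has $Q(p)<b$, and hence $\mathsf P(Q(U)\ge b)<1-p=\mathsf P(X_t>b)$. Together with (i), this gives $S_\kappa(b)=1-p$. It also shows that at most one $t$ can correspond to a given $b$. So the continuous function $\mathbf b$ is injective, and hence strictly monotone. It remains to find its direction and its range.

If $\kappa>0$, then $t=-1$ corresponds to every $b\le\mathbf b(-1)$. So $\mathbf b(0)>\mathbf b(-1)$, and $\mathbf b$ increases from $b_-$ to $b_+$. Proposition 5.1 thus covers all $b<B_1$. For $b\ge B_1$, we get $S_\kappa(b)=0=C(\beta)$ by the monotonicity of $S_\kappa$.

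If $-1/3<\kappa\le0$, let $t\uparrow1$. Then $A_t\to A_1<\infty$, $B_t\to\infty$, and $f_t\to f_1>0$ locally uniformly on $[0,\infty)$. By (2.1), $f_t(\mathbf b(t))\to0$, so $\mathbf b(t)\to\infty$. Applied to $-t$, (2.1) gives $\mathbf b(-t)<2/(B_t-A_t)\to0$.

If $-2\le\kappa\le-1/3$, then $\mathbf b(-t)<A_t\to0$ and $\mathbf b(t)\ge1/A_t\to\infty$, by (5.6) and Proposition 5.1.

*Part (iv).* Suppose first that $-1/3<\kappa\le0$, so that $t=t(b)\uparrow1$. Let $m_t$ and $\sigma_t$ be the mean and standard deviation of $Y_t$, and let $\bar F(y):=(1-sy)^{1/s}$ be the tail of $Y_1$. The law of $Y_t$ is that of $Y_1$ conditioned on an event of probability $t$. Therefore
$$C(\beta)=\bar F(m_1+b\sigma_1)\le S_\kappa(b)\le\bar F(m_t+b\sigma_t)/t.$$
For $s<0$, the two ends are asymptotically equal because $m_t\to m_1$ and $\sigma_t\to\sigma_1$. For $s=0$, we also use $b(\sigma_1-\sigma_t)\to0$. This holds because $\sigma_1-\sigma_t=O\big((1-t)\ln^2(1-t)\big)$ and $b<B_t=O(|\ln(1-t)|)$.

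Now let $\kappa\le-1/3$. By (5.6) and continuity, $B_t$ is bounded on $\{t\le t_0\}$ for each $t_0\in T$. So, as $b\to\infty$, only values $t\to\sup T$ contribute in (i). With $x:=\mathsf ER+b\sqrt{\operatorname{Var}R}<1$,
$$b^2\,\mathsf P(X_t>b)\le\frac{\delta\,x^2\psi(x)}{\operatorname{Var}R}.\tag{5.7}$$
If instead $x$ is held fixed, then the corresponding $b$ tends continuously to $\infty$ as $\delta\downarrow0$, and (5.7) becomes an asymptotic equality.

For $\theta>-2$, the claim now follows from (5.5), since $(2+\theta)\max_xx^2\psi(x)=(1+\theta/2)^{-2/\theta}$. For $\theta=-2$, the right side of (5.7) is $(1+o(1))(1-x^2)/\ln(1/\delta)$. Here $b^2\le1/\delta$ for small $\delta$, while $\ln(1/\delta)\sim2\ln b$ for fixed $x$. Taking $x$ small completes the proof. ∎

## 6. Proofs of Lemma 2.2, Theorem 2.4, and Corollary 2.5

Let $-1/2<s<1$ and $0<\beta<1$. We first study the probability $P(w)$ that the standardized $Z_w$ exceeds $b$. From $\mathsf E\ell_s(U)=-\frac1{1+s}$ and $\mathsf E\ell_s(U)^2=\frac2{(1+s)(1+2s)}$ we get
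$$\mathsf EZ_w=\frac w{1+s},\qquad\operatorname{Var}Z_w=\frac V{(1+s)^2(1+2s)},\qquad V:=\frac{1+s+(1-s)w^2}2\le1.$$
So $P(w)=\mathsf P(Z_w>x)$, where $x:=(w+\beta\sqrt V)/(1+s)$. This $x$ is convex in $w$, negative at $w=-1$, and positive at $w=1$, so it vanishes exactly once. The function $P$ is continuous, and
$$P(w)=\begin{cases}\lambda\,(1-sx/\lambda)^{1/s}&\text{if }x\ge0,\\ 1-\bar\lambda\,(1+sx/\bar\lambda)^{1/s}&\text{if }x\le0.\end{cases}$$
The second line arises from the first by the substitution $(w,\beta,P)\mapsto(-w,-\beta,1-P)$. The bases of the powers are positive. This is clear for $s\le0$, and for $s>0$ it follows from
$$(1+s)(\lambda-sx)=\tfrac12\big(1+s+(1-s)w\big)-s\beta\sqrt V\ge s(1-|\beta|).$$

Where $x>0$, differentiation and the identity $2V-w-w^2=(1-w)(1+s+sw)$ give
$$(\ln P)'=\frac{(1-s)(1-w)}{2(1+s)(1+w)(\lambda-sx)\sqrt V}\;G,\qquad G:=\beta(1+s+sw)-\sqrt V.$$
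Note that $1+s\pm sw>0$. Where $x<0$, the substitution shows that $P'$ has the sign of $-\beta(1+s-sw)-\sqrt V$, which is negative. There $G<0$ too, because $\beta\sqrt V<-w$ implies
$$G\sqrt V<-w(1+s+sw)-V=-\tfrac12(1+s)(1+w)^2.$$
Thus $P'$ has the sign of $G$ at all $w\in(-1,1)$ with $x\ne0$.

Now use the decreasing change of variables
$$w=\frac{s-(1+s)z}d,\qquad d:=1-s+sz>0,\qquad z_1:=\frac{2s-1}{2s+1}\le z\le1.$$
Then $1+s+sw=1/d$ and $2Vd^2=1-s+(1+s)z^2$. Hence
$$\frac{dP}{dz}\ \text{ has the sign of }\ 1-s+(1+s)z^2-2\beta^2,\tag{6.1}$$
which is the sign of $z^2-\zeta^2$ when $\beta\ge\beta_0$.

At $z=z_1$ we have $w=1$ and $P=C(\beta)$. At $z=\zeta$, provided $\beta\ge\beta_0$ and $\zeta\ge z_1$, we have $G=0$ and hence $x\ge0$. There
$$\sqrt V=\frac\beta d,\qquad\lambda=\frac{1-\zeta}{2d},\qquad\lambda-sx=\frac{1-\zeta}2,$$
so that $P=\lambda d^{1/s}=D(\beta)$.

*Proof of Lemma 2.2.* Here $s<1/2$ and $z_1<0$. For $\beta=\beta_0$ we have $\zeta=0$, and $P$ is strictly increasing in $z$ by (6.1). So $D(\beta_0)>C(\beta_0)$. Clearly $D(1)=0$. On $(\beta_0,1)$,
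$$\Big(\ln\frac DC\Big)'=\frac1{1-s\beta}-\frac{2\beta}{(1+s)(1-\zeta)(1-s+s\zeta)}.$$
Since $2\beta^2=1-s+(1+s)\zeta^2$, this has the sign of
$$(1-s)(1+2s)-(1+s)(1-2s)\zeta-2\beta.$$
The last expression is negative, because $2\beta>\sqrt{2(1-s)}$ and $2-(1-s)(1+2s)^2=(1+s)(1-2s)^2\ge0$. ∎

*Proof of Theorem 2.4.* Let $\kappa>-1/3$ and $b>0$. By Theorem 1.2(ii), the integrable members of $\mathcal M_\kappa$ have finite variance. So, by Corollary 1.3, $I_\kappa(b)=\inf_wP(w)$. If $\beta\ge1$, then $P(-1)=0$.

Let $0<\beta<1$. By (6.1), the minimum of $P$ can be attained only at $z=z_1$ or $z=\zeta$, and only at $z_1$ if $\beta\le\beta_0$. For $s<1/2$, Lemma 2.2 decides between the two candidates. For $s\ge1/2$ we have $z_1\ge0$, so for $\beta>\beta_0$ the minimizer is $\max(z_1,\zeta)$; and $\zeta\le z_1$ iff $\beta\le1/(1+2s)$. This proves (2.4) for $b>0$.

Suppose $X\in\mathcal L_\kappa$ attains $I_\kappa(b)>0$, and take $Z$ from Theorem 1.2(ii) with $x=b$. If $\operatorname{Var}Z>1$, then standardizing $Z$ would make its tail probability smaller than $I_\kappa(b)$, which is impossible. So $X$ equals $Z$ in distribution, and it is one of the minimizers just found.

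For $\kappa=-1/3$, (5.6) gives $I_\kappa(b)=0$ for all $b>0$. This extends to smaller $\kappa$ by inclusion.

It remains to treat $b=0$. For $\kappa>-1/2$, Grünbaum's inequality for $s$-concave measures [3, 6] states that $\mathsf P(X\ge\mathsf EX)\ge(1+s)^{-1/s}$ for $X\in\mathcal M_\kappa$. The probabilities $\mathsf P(X_t\ge0)$ tend to this value as $t\uparrow1$. The value tends to $0$ as $\kappa\downarrow-1/2$, which settles $\kappa\le-1/2$ by inclusion. ∎

*Proof of Corollary 2.5.* By the Brunn–Minkowski inequality, the marginal of the uniform distribution on $K$ in the direction $\xi$ is $\kappa$-concave. Conversely, the p.d.f. $f$ of any member of $\mathcal L_\kappa$ is the first marginal of the convex body obtained as the closure of
$$\{(x,y)\in\mathbb R\times\mathbb R^{n-1}:|y|<cf(x)^\kappa\}.$$
This body has identity covariance for a suitable $c>0$. Now apply Theorems 2.3 and 2.4. ∎

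## 7. Proof of Theorem 1.4

Here $-1/k<s<1$ and $q=J^{s-1}$, where $J=(f\circ Q)^{1+\kappa}$ is concave. By (4.1), the kinks of $f$ correspond to the points of the support of the measure $\nu:=-J''$ in $(0,1)$. The ends counted in the index correspond to the nonzero values among $J(0+)$ and $J(1-)$.

*Attainment.* With $M:=\sup J$ we have $M\min(u,1-u)\le J(u)\le M$. Hence
$$|Q(u)-Q(\tfrac12)|\le M^{s-1}\,|\ell_s(\min(u,1-u))|,$$
and the right side is in $L^k(0,1)$. The variance lies between two fixed positive multiples of $M^{2s-2}$. So $M$, $1/M$, and $Q(\frac12)$ are bounded over the class. Any sequence in the class therefore has a subsequence along which $Q(\frac12)$ converges and $J$ converges locally uniformly. The limit stays in the class by dominated convergence.

*Multipliers.* Let $Q$ be extremal. Let $\mathcal H$ be the convex cone of functions $H$ such that $H/J$ is bounded and $J+\varepsilon H$ is concave for small $\varepsilon>0$. For real $c$ and $H\in\mathcal H$, put
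$$\dot Q(u):=c+(s-1)\int_p^uJ^{s-2}H.$$
The vectors $\big(\dot Q(p),\int\dot Q,\int Q\dot Q,\dots,\int Q^{k-1}\dot Q\big)$ form a convex cone in $\mathbb R^{k+1}$. We claim that it is not the whole space.

Otherwise, choose pairs $(c_i,H_i)$ that yield the $2k+2$ signed coordinate vectors, and let
$$Q_\varepsilon(u):=Q(p)+\sum_i\varepsilon_ic_i+\int_p^u\Big(J+\sum_i\varepsilon_iH_i\Big)^{s-1}.$$
Near $\varepsilon=0$, both $Q_\varepsilon$ and its $\varepsilon$-derivatives are $O(1+|Q|)$. So its first $k$ moments form a $C^1$ map of $\varepsilon$, with surjective differential at $0$. There is a vector $\eta$ with positive entries along which these moments have derivative $0$, while $Q_\varepsilon(p)$ has a derivative of either prescribed sign. By the implicit function theorem, the moments are constant along some curve leaving $0$ with tangent $\eta$. Initially this curve has positive coordinates, so $Q_\varepsilon\in\mathcal Q$. This contradicts extremality and proves the claim.

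Thus there are a number $c_0$ and a polynomial $\pi$ of degree less than $k$, not both zero, with $c_0\dot Q(p)\le\int\pi(Q)\dot Q$ for all $(c,H)$. Taking $H=0$ gives $c_0=\int\pi(Q)$, so $\pi\ne0$. Apply (5.2) with $W=\pi(Q)$, and put $\rho:=\Gamma J^{s-2}$. Then $\int|\rho|J<\infty$ and
$$\int\rho H\ge0\quad\text{for all }H\in\mathcal H.\tag{7.1}$$
We have $\Gamma(0+)=\Gamma(1-)=0$, and $\Gamma'=\pi(Q)$ off $p$. By Rolle's theorem, $\Gamma$ has at most $k-1$ zeros in $(0,p)\cup(p,1)$. So $\rho$ changes sign at most $k$ times.

*Counting.* The function $G_v(u):=\min(u,v)-uv$ belongs to $\mathcal H$. Hence
$$\Phi(v):=\int\rho\,G_v=(1-v)\int_0^vu\rho\,du+v\int_v^1(1-u)\rho\,du\ge0.$$
Next,
$$J(u)=J(0+)(1-u)+J(1-)u+\int G_v(u)\,\nu(dv).$$
The functions $\pm J$, $\pm J(0+)(1-u)$, and $\pm J(1-)u$ all belong to $\mathcal H$. By (7.1), they are orthogonal to $\rho$, and so $\int\Phi\,d\nu=0$. Thus $\Phi=\Phi'=0$ on the support of $\nu$. Since $\Phi'(v)=\int_v^1(1-u)\rho\,du-\int_0^vu\rho\,du$, both of these integrals vanish at each point $v$ of that support.

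Take any such points $v_1<\dots<v_j$, with $j\ge1$. On each interval $(v_i,v_{i+1})$, the function $\rho$ is orthogonal to $u$ and to $1-u$, so it changes sign at least twice. On $(0,v_1)$ it is orthogonal to $u$, so it changes sign at least once. If $J(0+)>0$, it is also orthogonal to $1-u$ there, so it changes sign at least twice. The interval $(v_j,1)$ is treated in the same way. Adding up, we see that the index is at most $k$. If there are no kinks, the index is at most $2\le k$.

The last sentence of the theorem follows because, for $p\in(0,1)$, the difference $\mathsf P(X\ge b)-(1-p)$ has the sign of $Q(p)-b$. ∎

## 8. Discussion

### 8.1. Related bounds

At $\kappa=0$, Theorems 2.3 and 2.4 reduce to Theorem 2.5 of Pinelis [17], and $\beta_*$ is his constant $b_{**}$. There, uniqueness of the best truncated exponential distribution is obtained by computer algebra. Here uniqueness holds in the whole class, with the stability estimate (2.3), and the maximizer is located by (2.1).

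For $b>0$ and $b\ne1$, the log-concave maximizer is not $\kappa$-concave for any $\kappa>0$. So for all such $b$, and in every dimension, the upper bound in Corollary 2.5 is strictly smaller than the one in [17].

As $\kappa\to-\infty$, the $Y_t$ turn into mixtures of an atom and a uniform distribution. These are the extremizers in the one-sided Vysochanskii–Petunin inequality for unimodal distributions [16], and the last constant in Theorem 2.3(iv) tends to its constant $4/9$.

At $b=0$, Corollary 2.5 is Grünbaum's inequality [10]. The points $\sqrt{(n+2)/n}$ and $\sqrt{n(n+2)}$, where the two bounds reach $0$, are the extreme inradius and circumradius found by Kannan, Lovász, and Simonovits [11]. Letwin and Yaskin [14] bounded caps whose distance from the centroid is measured by the support function. That is the case $N(X)=\|X_-\|_\infty$, $\kappa=1/(n-1)$ of Corollary 1.3, and their extremizers are also truncated cones and double cones.

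Grechuk and Zabarankin [9] recently found the exact upper bound on $\mathsf P(|X|\ge b)$ for $\kappa=0$. That two-sided problem is not treated here. Also, for $\kappa<-2$ we give $S_\kappa(b)$ as an explicit one-variable supremum but do not identify the best $t$.

### 8.2. Origins of the method

For $\kappa=0$, the reduction of the upper bound to one variable goes back to Grechuk, Molyboha, and Zabarankin [8], who used the convex order to handle general deviation measures; see the account in [9]. Comparisons of log-concave distributions with asymmetric Laplace ones appear in [7, 15]. Lemma 4.1 rests on the cut criterion of Karlin and Novikoff [12]. For $\kappa>-1$, Lemma 1.1 is known; see Bobkov [1].

Bounding a quantile by projection onto a convex cone of quantile functions is a method developed by Rychlik [18]. Proposition 5.1 is of this kind, and the convexity of $q/\omega$ is what makes it work here.

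Theorem 1.4 extends the reduction in [17], which also uses multipliers and a count of zeros, from $k=2$ and $\kappa=0$. The index is modeled on the classical moment problem [13] and on the log-concave moment problem of Eskenazis, Nayar, and Tkocz [4]. With $k$ constraints, the localization theorem of Fradelizi and Guédon [5] allows up to $k$ pieces, whereas Theorem 1.4 allows at most $\lfloor k/2\rfloor+1$.
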